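\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algo}[theorem]{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\title{Spectral radius minimization within a constant factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a constant-factor approximation algorithm for spectral radius minimization.
The input is a weighted undirected graph, a cost for each vertex (or each edge), and a threshold $T$.
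In expected polynomial time, our algorithm finds a set of vertices (or edges) whose deletion leaves spectral radius at most $T$, and whose expected cost is within an absolute constant factor of the optimum.
The best earlier guarantee we know of loses a factor $O(\log n)$ in cost and also exceeds the threshold by a factor $1+\eps$.
The vertex version contains vertex cover, so only the value of the constant can be improved.
The algorithm is a reweighted form of the spectral cleaning procedure of Ivkov and Schramm.
\end{abstract}

\tableofcontents
\clearpage

\section{Introduction}

The spectral radius $\lambda(A)$ of an undirected graph is the largest eigenvalue of its adjacency matrix $A$.
Suppose we may delete vertices or edges, each at a price, and we want to bring $\lambda(A)$ down to a given threshold $T$.
The problem of doing so as cheaply as possible is called \emph{spectral radius minimization}.

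This is a standard model for containing a contagion.
An SIS epidemic dies out quickly once the spectral radius is below the ratio of the recovery rate to the infection rate \cite{GMT05}.
Deleting a vertex then represents a vaccination, and deleting an edge represents a severed contact.
Fractional versions of the problem can be solved by convex programming \cite{PZE14}, but the vertex and edge versions are both NP-hard \cite{VM11}.
In practice one uses heuristics that rank vertices or edges by the entries of the top eigenvector \cite{TPT10,TPE12}.
A close relative in control theory is \emph{pinning}, in which one fixes the state of a few vertices in order to raise the least eigenvalue of the Laplacian on the rest \cite{PS16,CHBP18}.

Worst-case guarantees have been harder to come by.
The best we know of are due to Saha, Adiga, Prakash and Vullikanti \cite{SAPV15}, who treat the problem as one of hitting closed walks of logarithmic length.
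For fixed $\eps>0$ they pay $O(\log n)$ times the optimum, and they promise only that the spectral radius falls to $(1+\eps)T$.
This leaves two questions.
Must the approximation ratio grow with $n$?
And can the threshold be met exactly?

In this paper we obtain \emph{a constant ratio with no violation of the threshold}, for vertices and for edges, with arbitrary weights and costs.
Our starting point is the \emph{spectral cleaning} procedure that Ivkov and Schramm \cite{IS24} designed to make approximate message passing robust.
It repeatedly deletes a row and column sampled from the squared entries of the top eigenvector.
It works because that eigenvector must put constant mass on the corrupted indices, so the algorithm makes progress without ever identifying them.
We let an optimal solution play the part of the corrupted set, and we show how to keep this argument alive all the way down to the threshold.

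\subsection{Setup and definitions}

All inputs are rational, and running times are measured in their bit length.

\begin{definition}[Spectral radius minimization]
An instance consists of a symmetric $n\times n$ matrix $A$ with nonnegative entries and zero diagonal, a threshold $T\ge 0$, and a positive cost for each vertex (in the \emph{vertex version}) or each edge (in the \emph{edge version}).
The goal is a minimum-cost set whose deletion leaves spectral radius at most $T$.
\end{definition}

We solve a common generalization of the two versions.
A \emph{Z-matrix} is a symmetric matrix with no positive off-diagonal entry.
We write $\one_i$ for the $i$-th standard basis vector and $\one$ for the all-ones vector.

\begin{definition}[Repair problem]\label{def:repair}
A \emph{link} $e$ has endpoints $i,j\in[n]$, possibly equal, a weight $w_e>0$ and a cost $c_e>0$.
Its matrix is
\[
E_e=w_e\big(\one_i\one_j^\top+\one_j\one_i^\top\big).
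\]
For a set $F$ of links put $E(F)=\sum_{e\in F}E_e$ and $c(F)=\sum_{e\in F}c_e$.
An instance consists of a symmetric matrix $Q$ and $m$ links such that $Q+E([m])$ is a positive semidefinite Z-matrix.
A \emph{repair} is a set $F$ with $Q+E(F)\succeq 0$, and $\OPT$ is the least cost of a repair.
\end{definition}

\begin{example}[Edges and vertices]\label{eg:both}
Take $Q=TI-A$, with one link of weight $A_{ij}$ for each edge $ij$.
Adding $E_e$ erases the edge $e$, so the repairs are the solutions of the edge version.
For the vertex version we use one very heavy link with both endpoints at $i$ for each vertex $i$.
Adding it has the same effect as deleting row and column $i$; Proposition~\ref{prop:vertex} makes this reduction exact.
\end{example}

\subsection{Results}

Our main result has the following consequence for graphs.

\begin{theorem}[Special case of Theorem~\ref{thm:main}]\label{thm:intro}
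There is a randomized algorithm, running in expected polynomial time, for both the vertex and the edge version of spectral radius minimization.
Deleting its output always leaves spectral radius at most $T$, and the expected cost of its output is $O(1)$ times the optimum.
The constant does not depend on the graph, the weights, the costs or $T$.
\end{theorem}

So the algorithm is compared with the optimum at the very threshold that it meets.
This removes both the factor $\log n$ and the factor $1+\eps$ from the guarantee of \cite{SAPV15}.
At $T=0$ the vertex version is vertex cover, which is NP-hard to approximate within $1.36$ \cite{DS05}.
Theorem~\ref{thm:intro} therefore determines its approximability up to the value of the constant.

The same algorithm applies to pinning, where we know of no earlier constant-factor guarantee.

\begin{corollary}[Pinning]\label{cor:pin}
Let $\mathcal L$ be the Laplacian of a weighted graph with vertex costs, and let $\theta>0$.
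There is a randomized $O(1)$-approximation, running in expected polynomial time, for the cheapest set $S$ such that $\mathcal L-\theta I$ becomes positive semidefinite when the rows and columns in $S$ are removed.
\end{corollary}

This follows by applying Proposition~\ref{prop:vertex} and Theorem~\ref{thm:main} to the Z-matrix $\mathcal L-\theta I$.

\medskip
Section~\ref{sec:soft} records what spectral cleaning achieves almost unchanged.
If spectral radius $(1+\eps)T$ is acceptable, it gives ratio $2+1/\eps$ for vertices and $1+1/\eps$ for edges.

\subsection{Discussion}

Spectral cleaning was devised for random matrices with planted corruptions.
It has since been used for graph matching \cite{Li24} and for spiked matrix models \cite{IS26}, and a similar deletion step appears earlier in work on robust community detection \cite{MRW24}.
Those applications can afford some slack in the spectral bound.
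Here there is none, and the input is worst-case.

Several other ingredients are borrowed.
Reweighting multiplicatively until the weights concentrate on a hidden optimum goes back to Clarkson \cite{Cla95} and to Br\"onnimann and Goodrich \cite{BG95}.
Setting aside heavy variables and capping coefficients is the knapsack-cover technique of Carr, Fleischer, Leung and Phillips \cite{CFLP00}.
Our sampling probabilities are a form of leverage score, as in \cite{SS11}.
The test by which we discard small fractional deletions is a matrix version of Khas'minskii's lemma for Schr\"odinger operators (see \cite{Sim82}).
The new steps are the eigenvector inequality in Proposition~\ref{prop:witness} and the rounding in Lemma~\ref{lem:round}.

Our proof gives the constant $2^{14}$ and a large polynomial running time, and we have optimized neither.
Could the right ratio for the vertex version be $2$?
For the edge version we also do not rule out an approximation scheme.

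Symmetry cannot be dropped.
A directed graph has spectral radius zero exactly when it is acyclic, so the directed problem contains feedback arc set.
That problem has no constant-factor approximation under the Unique Games Conjecture \cite{GHMRC11}.
A more promising target may be to raise the algebraic connectivity of a graph by adding edges \cite{KMST10}.
A new edge is not a link in our sense, so this would need another idea.

\subsection{Technical overview}

We describe the vertex version with unit costs.
Let $B$ be an optimal solution, unknown to the algorithm, and let $v$ be the top unit eigenvector of $A$.
The argument of \cite{IS24} shows that $\sum_{i\in B}v_i^2=\Omega(1)$ as long as $\lambda(A)\ge 2T$.
A vertex sampled from $(v_i^2)$ then lies in $B$ with constant probability, so cleaning reaches $2T$ after $O(|B|)$ deletions in expectation.
Near the threshold this fails.
If we attach a pendant vertex to a clique on $T+1$ vertices, then the pendant vertex is an optimal solution, but it carries only about $T^{-3}$ of the mass.

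We first make deletion gradual.
Instead of removing vertex $i$, we subtract an amount $V_i\ge 0$ from the diagonal entry $A_{ii}$.
Suppose that $L=TI-A+V$ is positive definite, and let $G=L^{-1}$.
The right price for $V_i$ turns out to be $V_iG_{ii}$, which is close to $1$ when $V_i$ is huge.
In these units the eigenvector argument survives.
If $A-V/2$ has top eigenvalue $T$, with eigenvector $v$, then
\begin{equation}\label{eq:overview}
\sum_{i\in B}\frac{v_i^2}{G_{ii}}\;\gtrsim\;\sum_{i}V_iv_i^2 ,
\end{equation}
however close $\lambda(A)$ is to $T$.

Next we keep weights $x_i$ with $\sum_i x_i\approx|B|$, and we try to find a $V$ with $V_iG_{ii}\le Cx_i$ for a large constant $C$.
We start from a large $V$ and shrink the coordinates that are too expensive.
Since $G$ only grows, every coordinate keeps $V_iG_{ii}\gtrsim Cx_i$.
If we succeed, we have a fractional solution of price $O(|B|)$.
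If we get stuck, we have an eigenvector satisfying \eqref{eq:overview}, and also
\[
\sum_i x_i\frac{v_i^2}{G_{ii}}\;\lesssim\;\frac1C\sum_iV_iv_i^2 .
\]
So the scores $v_i^2/G_{ii}$ give $B$ much more than they give our current weights.
Raising $x$ according to these scores moves weight onto $B$, which can happen only polynomially often.

Finally we round, deleting each vertex with probability proportional to its price.
A union bound over the graph would cost a factor $\log n$, so we proceed locally.
Think of $L$ as generating a random walk that is killed at deleted vertices.
The amount of $V$ that the walk collects before it dies is small in expectation, from any starting point.
We can safely set $V_i=0$ at all vertices where this amount is small, simultaneously.
Doing so at most doubles the remaining prices, and each vertex qualifies with good probability.
The total price therefore falls geometrically as we repeat.

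\section{Z-matrix preliminaries}

The symbols $\le$ and $\ge$ compare vectors and matrices entrywise, while $\preceq$ is the positive semidefinite order.
We write $\|\cdot\|$ for the Euclidean and operator norms, and $\rho(P)$ for the spectral radius of a square matrix $P$.
We use the following standard facts (see \cite[Chapters 2 and 6]{BP94}).

\begin{fact}\label{fact}
\begin{enumerate}
\item[(a)] The least eigenvalue of a Z-matrix has a nonnegative eigenvector. Hence if $L\le L'$ are Z-matrices, then $\lambda_{\min}(L)\le\lambda_{\min}(L')$.
\item[(b)] If $L\le L'$ are Z-matrices and $L\succ0$, then $0\le (L')^{-1}\le L^{-1}$.
\item[(c)] If $P\ge0$, then $\rho(P)$ is an eigenvalue with a nonnegative eigenvector, and it is monotone in the entries of $P$. If $Pz\le\theta z$ for an entrywise positive vector $z$, then $\rho(P)\le\theta$.
\item[(d)] If $L\succ 0$ is a Z-matrix and $N\ge0$ is symmetric, then $\rho(L^{-1}N)$ is the least $\beta$ with $N\preceq\beta L$.
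\end{enumerate}
\end{fact}

Part (d) follows from (b) and (c), because $L^{-1}N$ is similar to $L^{-1/2}NL^{-1/2}$.
To handle links with two different endpoints, we need to compare neighboring entries of an inverse.

\begin{proposition}\label{prop:neighbor}
Let $L\succ0$ be a Z-matrix with inverse $G$, and suppose $i\ne j$ and $L_{ij}=-b<0$.
Then every $z\ge0$ with $Lz\ge0$ satisfies $G_{ii}z_j\le G_{ij}z_i+z_i/b$.
Moreover, $\sqrt{G_{ii}G_{jj}}\le G_{ij}+\frac1{2b}$.
\end{proposition}

\begin{proof}
Let $h=G_{ii}z-z_iG\one_i$.
Then $h_i=0$, and $(Lh)_k=G_{ii}(Lz)_k\ge0$ for $k\ne i$.
Fact~\ref{fact}(b), applied to $L$ without row and column $i$, gives $h\ge0$.
Therefore
\[
-z_i\le G_{ii}(Lz)_i-z_i=(Lh)_i=\sum_{k\ne i}L_{ik}h_k\le -b\,h_j ,
\]
which is the first assertion.
Taking $z=G\one_j$ gives $G_{ii}G_{jj}\le G_{ij}^2+G_{ij}/b\le(G_{ij}+\frac1{2b})^2$.
\end{proof}

Fix an instance of the repair problem.
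Let $q$ be a common denominator of the entries of $Q$ and the weights, and set
\[
R=1+\sum_{i,j}|Q_{ij}|+2\sum_e w_e,\qquad \delta=\tfrac12(qR)^{-n}.
\]
Then $\|Q+\sum_e t_eE_e\|\le R$ whenever all $t_e\in[0,1]$, and $\log(1/\delta)$ is polynomial in the input size.
An error of $\delta$ is harmless.

\begin{proposition}\label{prop:gap}
If $Q+E(F)+\delta I\succeq0$, then $F$ is a repair.
\end{proposition}

The proof is in Appendix~\ref{app}.

\section{Repairing the spectrum at constant overhead}

We now state and prove the general result.

\begin{theorem}[Main Theorem]\label{thm:main}
On any instance of the repair problem, Algorithm~\ref{alg:main} runs in expected polynomial time and always outputs a repair.
The expected cost of this repair is at most $2^{14}\cdot\OPT$.
\end{theorem}

The algorithm first cleans $Q$ fractionally, and then rounds the fractional solution by sampling.
Both steps work with the following object.

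\begin{definition}[State]
A \emph{state} $(D,u,s)$ consists of a set $D$ of links that have been bought, a fraction $u_e\in[0,\frac12]$ for each link $e\notin D$, and a shift $s\ge\delta$.
Its matrices are
\[
N=sI+\sum_{e\notin D}u_eE_e,\qquad L=Q+E(D)+N .
\]
The state is \emph{stable} if $L\succ0$.
In that case we write $G=L^{-1}$ and $\beta=\rho(GN)$.
For a link $e\notin D$ with endpoints $i,j$ we put
\[
r_e=1+w_eG_{ij},\qquad \ell_e=u_er_e ,
\]
and we call $\ell_e$ the \emph{price} of $e$.
\end{definition}

By Definition~\ref{def:repair}, $L$ is a Z-matrix, and so is $L+\sum_{e\in F}(1-u_e)E_e$ for any set $F$ disjoint from $D$.
In particular, in a stable state $G\ge0$, and
\begin{equation}\label{eq:offdiag}
-L_{ij}\ge(1-u_e)w_e\ge w_e/2\qquad\text{for every link $e\notin D$ with endpoints $i\neq j$.}
\end{equation}

\begin{algo}[Repair]\label{alg:main}\ \\
\textbf{Input:} An instance of the repair problem.\\
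\textbf{Operation:}
\begin{enumerate}
\item If $Q\succeq0$, output the empty set and stop.
\item Let $c_{\min}=\min_e c_e$. Run Algorithm~\ref{alg:clean} with budgets $k=c_{\min},2c_{\min},4c_{\min},\ldots$ until it returns a state.
\item Run Algorithm~\ref{alg:round} on this state.
\end{enumerate}
\textbf{Output:} The set returned by Algorithm~\ref{alg:round}.
\end{algo}

We prove one lemma for each of the two subroutines.

\begin{lemma}[Fractional spectral cleaning]\label{lem:clean}
Algorithm~\ref{alg:clean} with budget $k$ runs in deterministic polynomial time.
Any state it returns is stable and satisfies
\[
s=\delta,\qquad c(D)\le81k,\qquad \sum_{e\notin D}c_e\ell_e\le40k .
\]
If $k\ge\OPT$, then it does return a state.
\end{lemma}

\begin{lemma}[Rounding]\label{lem:round}
Given a stable state $(D,u,s)$, Algorithm~\ref{alg:round} runs in expected polynomial time and outputs a set $D^*\supseteq D$ with $Q+E(D^*)+sI\succ0$.
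Each link $e\notin D$ belongs to $D^*$ with probability at most $192\,\ell_e$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $Q\not\succeq0$ then $\OPT\ge c_{\min}$, so by Lemma~\ref{lem:clean} step 2 stops at some $k<2\,\OPT$.
The output is a repair by Lemma~\ref{lem:round} and Proposition~\ref{prop:gap}.
Its expected cost is at most $81k+192\cdot40k=7761k\le2^{14}\,\OPT$.
\end{proof}

\subsection{Fractional spectral cleaning}

This subsection proves Lemma~\ref{lem:clean}.
The role of the top eigenvector is played by the following vectors.

\begin{definition}[Witness]
A \emph{witness} for a stable state is a nonzero vector $v\ge0$ such that
\[
Nv\le3Lv\qquad\text{and}\qquad v^\top Nv\ge2\,v^\top Lv .
\]
\end{definition}

If $2\le\beta\le3$, then a nonnegative top eigenvector of $GN$ is a witness, since it satisfies $Nv=\beta Lv$.
We allow some room only so that witnesses can be rational.
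Proposition~\ref{prop:rational} computes one whenever the algorithm below asks for it.

\begin{algo}[Fractional spectral cleaning]\label{alg:clean}\ \\
\textbf{Input:} An instance of the repair problem and a budget $k>0$.\\
\textbf{Operation:}
\begin{enumerate}
\item Call a link \emph{cheap} if $c_e\le k/m$. Give every other link the weight $x_e=k/(mc_e)$.
\item Repeat $\lfloor10m\ln m\rfloor+1$ times:
\begin{enumerate}
\item Let $D$ consist of the cheap links and the links with $x_e>\frac1{80}$. Set $u_e=40x_e$ for $e\notin D$, and $s=3R$.
\item While $\beta<\frac94$, do the following. If $s=\delta$ and $\ell_e\le40x_e$ for all $e\notin D$, return the current state. Otherwise, simultaneously replace $s$ by $\max(\delta,0.9s)$ and multiply $u_e$ by $0.9$ for each $e\notin D$ with $\ell_e>40x_e$.
\item Compute a witness $v$. Set $a_e=0$ for $e\in D$. For $e\notin D$ let $a_e$ be
\[
\min\Big(1,\ \frac{17\,v^\top E_ev}{r_e\cdot v^\top Nv}\Big),
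\]
rounded down to a multiple of $\frac1{10m}$.
\item For each link that is not cheap, multiply $x_e$ by $\big(1+\frac{ka_e}{mc_e}\big)\big/\big(1+\frac1{2m}\big)$.
\end{enumerate}
\end{enumerate}
\textbf{Output:} The state returned in step 2(b), or ``fail'' if there is none.
\end{algo}

The analysis uses two propositions.
The first says that the inner loop is well defined, and that it never takes a price far below its target.

\begin{proposition}[The inner loop stays stable]\label{prop:inner}
Every state reached in steps 2(a) and 2(b) is stable, has $\beta<3$ and $\|G\|\le3/\delta$, and satisfies $\ell_e\ge36x_e$ for all $e\notin D$.
Step 2(b) ends after polynomially many iterations.
\end{proposition}

The second is our replacement for the eigenvector claim of \cite{IS24}.

\begin{proposition}[A witness has mass on every repair]\label{prop:witness}
Let $v$ be a witness for a stable state with $\beta\le3$.
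Then every repair $B$ satisfies
\[
\sum_{e\in B\setminus D}\frac{v^\top E_ev}{r_e}\;\ge\;\frac1{17}\,v^\top Nv .
\]
\end{proposition}

We deduce the lemma first, and prove the propositions afterwards.

\begin{proof}[Proof of Lemma~\ref{lem:clean}]
Sums involving $x$ range over the links that are not cheap.
Consider a pass that reaches step 2(c).
Proposition~\ref{prop:inner} gives $x_e\le u_er_e/36$ for $e\notin D$, so
\[
\sum_ea_ex_e\le\frac{17}{36}\cdot\frac{\sum_{e\notin D}u_e\,v^\top E_ev}{v^\top Nv}\le\frac12 .
\]
It follows that step 2(d) preserves the inequality $\sum_ec_ex_e\le k$, which holds at the start.
Indeed, the new sum is at most $(k+\frac k{2m})/(1+\frac1{2m})=k$.
The cheap links cost at most $k$ in total, and those with $x_e>\frac1{80}$ cost at most $80k$.
A returned state thus has $c(D)\le81k$ and $\sum_{e\notin D}c_e\ell_e\le40k$.

Now suppose $k\ge\OPT$, and let $B$ be an optimal repair.
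By Proposition~\ref{prop:witness}, the numbers in step 2(c) sum to at least $1$ over $B\setminus D$ before rounding.
(Capping the terms at $1$ cannot push such a sum below $1$.)
After rounding, $\sum_{e\in B}a_e\ge0.9$.

Let $\Psi=\sum_{e\in B}c_e\ln x_e$.
For a link that is not cheap we have $\frac{ka_e}{mc_e}\le1$, and $\ln(1+t)\ge t\ln2$ on $[0,1]$.
So step 2(d) increases $\Psi$ by at least
\[
\frac{k\ln2}{m}\sum_{e\in B}a_e-\frac{c(B)}{2m}\;\ge\;\frac km\,(0.9\ln2-0.5)\;\ge\;\frac k{10m}.
\]
On the other hand $x_e\le k/c_e$ always, which is $m$ times its initial value.
Hence $\Psi$ rises by at most $k\ln m$ in total.
Step 2(d) is therefore executed at most $10m\ln m$ times, and some pass returns a state.

For the running time, each $x_e$ is a product of polynomially many factors of polynomial bit length, because the $a_e$ are rounded.
By Proposition~\ref{prop:inner} the same is true of $u_e$ and $s$.
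The condition $\beta<\frac94$ says that $\frac94L-N\succ0$, which can be tested exactly.
Proposition~\ref{prop:rational} supplies the witnesses.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inner}]
After step 2(a) we have $s=3R$.
Then $L\succ0$, and $2L-N=2(Q+E(D))+N\succ0$, so $\beta<2$.

Suppose a stable state with $\beta<\frac94$ is updated, with new matrices $L'$ and $N'$.
The matrix $L-L'=N-N'$ lies entrywise between $0$ and $N/10$.
By Fact~\ref{fact}(c,d) we get $L-L'\preceq\frac\beta{10}L$, so $L'\succeq0.775\,L\succ0$.
Using the same facts again,
\[
\rho\big((L')^{-1}N'\big)\le\rho\big((L')^{-1}N\big)\le\frac{\beta}{0.775}<3 .
\]
Since $N\ge\delta I$, we also have $\delta\|G\|=\rho(\delta G)\le\beta<3$ in every state reached.

During the loop $L$ decreases entrywise, so each $r_e$ can only grow, by Fact~\ref{fact}(b).
Initially $\ell_e\ge u_e=40x_e$, and $u_e$ is multiplied by $0.9$ only when $\ell_e>40x_e$.
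Hence $\ell_e\ge36x_e$ throughout.

Finally, $r_e\le1+3w_e/\delta$, so $u_e$ is multiplied by $0.9$ at most $1+\log_{10/9}(1+3w_e/\delta)$ times.
The shift changes at most $1+\log_{10/9}(3R/\delta)$ times.
Every iteration but the last changes the shift or some $u_e$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:witness}]
Replace $B$ by $B\setminus D$.
By Fact~\ref{fact}(a) we still have $Q+E(D)+E(B)\succeq0$.
Write $\Gamma=\sum_{e\in B}v^\top E_ev/r_e$ for the sum to be bounded.
We look at what happens to $v$ when the links of $B$ are bought in full.
Set
\[
\Delta=\sum_{e\in B}(1-u_e)E_e,\qquad y=Lv,\qquad v'=(L+\Delta)^{-1}y,\qquad d=v-v'.
\]
Since $y\ge Nv/3\ge0$, Fact~\ref{fact}(b) gives $v'\ge0$.
Also $Ld=\Delta v'$, so $d=G\Delta v'\ge0$.

\begin{claim}
$y^\top d\le\Gamma$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $e\in B$ have endpoints $i,j$, and put $t=(1-u_e)w_e$.
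Then $(\Delta v')_i\ge tv'_j$, so $d_j\ge G_{ij}\,tv'_j$.
This gives $v_j\ge(1+tG_{ij})v'_j$, and hence
\[
tv'_j\le\frac{t}{1+tG_{ij}}\,v_j\le\frac{w_e}{r_e}\,v_j .
\]
The same holds with $i$ and $j$ exchanged.
Therefore $(1-u_e)\,v^\top E_ev'=t(v_iv'_j+v_jv'_i)\le v^\top E_ev/r_e$.
Summing over $B$ bounds $v^\top\Delta v'=v^\top Ld=y^\top d$.
\end{proof}

Let $N_B=N-\sum_{e\in B}u_eE_e$, so that $0\le N_B\le N$.
Then $L+\Delta-N_B=Q+E(D)+E(B)\succeq0$.
Testing this matrix on $v'=v-d$, and using $Nv\le3y$, we obtain
\[
v^\top Lv-y^\top d=(v')^\top(L+\Delta)v'\ge(v')^\top N_Bv'\ge v^\top N_Bv-2\,d^\top Nv\ge v^\top N_Bv-6\,y^\top d .
\]
Since $v^\top Lv\le\frac12v^\top Nv$, this rearranges to
\[
\tfrac12\,v^\top Nv\le5\,y^\top d+\sum_{e\in B}u_e\,v^\top E_ev .
\]
A diagonal entry of a nonnegative matrix is at most its spectral radius, so $u_ew_eG_{ij}\le(GN)_{jj}\le3$.
Thus $u_er_e\le\frac72$, and the last sum is at most $\frac72\Gamma$.
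With the claim, $\frac12v^\top Nv\le\frac{17}2\Gamma$.
\end{proof}

\subsection{Analysis of random deletion on a fractionally cleaned input}

This subsection proves Lemma~\ref{lem:round}.
Call a link \emph{active} if it is outside $D$ and has $u_e>0$.

\begin{algo}[Rounding]\label{alg:round}\ \\
\textbf{Input:} A stable state $(D,u,s)$.\\
\textbf{Operation:} While some link is active, perform the following round.
\begin{enumerate}
\item Let $z=G\one$. Form a set $F$ by including each active link independently with probability $96\ell_e/(1+96\ell_e)$.
\item Compute
\[
L_F=L+\sum_{e\in F}(1-u_e)E_e,\qquad g=L_F^{-1}\sum_{e\notin D\cup F}u_eE_e\,z .
\]
\item Let $K$ be the set of active links outside $F$ whose endpoints all satisfy $g_i\le z_i/2$. Add $F$ to $D$, and set $u_e=0$ for $e\in K$.
\end{enumerate}
\textbf{Output:} The final set $D$.
\end{algo}

In a stable state, $z$ is entrywise positive and $Lz=\one$.
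By Fact~\ref{fact}(b), $G_F:=L_F^{-1}$ exists and $0\le G_F\le G$.
The ratio $g_i/z_i$ measures how much vertex $i$ still depends on the fractional links.
We show that it is small on average, and that it is safe to discard the fractions wherever it is small.

\begin{proposition}[Sampling makes the fractions redundant]\label{prop:load}
In a round that starts from a stable state, $\E[g]\le z/24$.
\end{proposition}

\begin{proposition}[Discarding preserves stability]\label{prop:discard}
A round that starts from a stable state ends in a stable state, and it multiplies the price of each link that stays active by at most $3$.
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
By Proposition~\ref{prop:discard} every state is stable.
When no link is active, $L=Q+E(D)+sI$, so the output has the required property.

Since $g\ge0$, Proposition~\ref{prop:load} and Markov's inequality give $\Pr[g_i>z_i/2]\le\frac1{12}$ for each $i$.
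So an active link stays active with probability at most $\frac16$ in each round.
The expected number of rounds is thus $O(1+\log m)$.
Each round takes expected polynomial time, as every $u_e$ is either zero or has its initial value.

Let $\ell_e^{(t)}$ be the price of $e$ after $t$ rounds, taken to be zero once $e$ is inactive.
By Proposition~\ref{prop:discard}, $\E[\ell_e^{(t+1)}]\le\frac36\,\E[\ell_e^{(t)}]$.
Hence $e$ is bought with probability at most $\sum_{t\ge0}96\,\E[\ell_e^{(t)}]\le192\,\ell_e^{(0)}$.
\end{proof}

It remains to prove the two propositions.

\begin{proof}[Proof of Proposition~\ref{prop:load}]
Fix an active link $e$ with endpoints $i,j$, and a set $F$ of active links that does not contain $e$.
Write $F+e$ for $F\cup\{e\}$.
We compare $h=G_FE_ez$ with $G_{F+e}E_ez$.

Since $G_F\le G$, we have $h_i\le w_e(G_{ii}z_j+G_{ij}z_i)$.
If $i\ne j$, then Proposition~\ref{prop:neighbor} and \eqref{eq:offdiag} give $(1-u_e)w_eG_{ii}z_j\le(1+w_eG_{ij})z_i$.
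If $i=j$, that inequality is trivial.
In both cases
\[
(1-u_e)h_i\le(1+2w_eG_{ij})\,z_i ,
\]
and the same bound holds at $j$.
Hence $(1-u_e)E_eh\le(1+2w_eG_{ij})E_ez$.
Applying the identity $G_F=G_{F+e}+G_{F+e}(1-u_e)E_eG_F$ to the vector $E_ez$ now gives $h\le2r_e\,G_{F+e}E_ez$.
As $u_e\le\frac12$, we conclude that
\begin{equation}\label{eq:swap}
u_e\,G_FE_ez\le4\ell_e\,G_{F+e}(1-u_e)E_ez .
\end{equation}

Let $p(F)$ be the probability that step 1 produces $F$.
For $e\notin F$ we have $p(F+e)=96\ell_e\,p(F)$.
Summing \eqref{eq:swap} over active $e$ and over $F\not\ni e$,
\[
\E[g]\le\frac4{96}\sum_e\sum_{F\not\ni e}p(F+e)\,G_{F+e}(1-u_e)E_ez
=\frac1{24}\,\E\big[G_F(L_F-L)z\big]
=\frac1{24}\,\E\big[z-G_F\one\big]\le\frac z{24}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:discard}]
Let $N_K=\sum_{e\in K}u_eE_e$.
The matrix of the new state is $L'=L_F-N_K$.
Let $W$ be the set of endpoints of links in $K$.
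The nonnegative matrix $P=G_FN_K$ has zero columns outside $W$, so its nonzero eigenvalues are those of its principal submatrix on $W$.
For $i\in W$ we have $(Pz)_i\le g_i\le z_i/2$.
Fact~\ref{fact}(c) gives $\rho(P)\le\frac12$, and then Fact~\ref{fact}(d) gives $L'\succeq\frac12L_F\succ0$.

Let $G'=(L')^{-1}$.
Then $G'\preceq2G_F$, so $G'_{ii}\le2G_{ii}$ for all $i$.
Consider a link $e$ with endpoints $i,j$ that stays active.
Since $G'$ is positive definite,
\[
1+w_eG'_{ij}\le1+2w_e\sqrt{G_{ii}G_{jj}}\le3+2w_eG_{ij}\le3r_e .
\]
The middle inequality is trivial if $i=j$, and otherwise it follows from Proposition~\ref{prop:neighbor} and \eqref{eq:offdiag}.
The fraction $u_e$ is unchanged, so the price at most triples.
\end{proof}

\section{Plain cleaning suffices for a soft threshold}\label{sec:soft}

If the threshold may be exceeded slightly, there is a much simpler algorithm with a small constant.
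It is the procedure of \cite{IS24}, with the sampling probabilities divided by the costs as in Pitt's algorithm for vertex cover \cite{Pit85}.
We state it for exact eigenvectors.

\begin{lemma}
Fix $\eps>0$.
While the current graph has spectral radius $\lambda>(1+\eps)T$, take a nonnegative top unit eigenvector $v$ and delete one vertex $i$, chosen with probability proportional to $v_i^2/c_i$.
The expected total cost is at most $2+1/\eps$ times the optimum for threshold $T$.
In the edge version, deleting edge $ij$ with probability proportional to $A_{ij}v_iv_j/c_{ij}$ gives ratio $1+1/\eps$.
\end{lemma}

\begin{proof}
Let $B$ be an optimal solution, and let $A$ be the current matrix.
The part of $B$ not yet deleted is a solution for $A$.
Define a probability vector $p$ by $p_i=v_i^2$ in the vertex version, and by $p_{ij}=2A_{ij}v_iv_j/\lambda$ in the edge version.

In the vertex version, write $v=a+b$, with $b$ supported on $B$ and $a$ supported off $B$.
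Then $\lambda\|b\|^2=b^\top Av\ge b^\top Aa$, and so
\[
\lambda\|a\|^2=a^\top Aa+a^\top Ab\le T\|a\|^2+\lambda\|b\|^2 .
\]
Hence $\|a\|^2\le(1+1/\eps)\|b\|^2$, that is, $p(B)\ge1/(2+1/\eps)$.
In the edge version, the edges outside $B$ contribute at most $T$ to $v^\top Av=\lambda$.
Hence $p(B)\ge1-T/\lambda\ge1/(1+1/\eps)$.

Let $Z=\sum_e p_e/c_e$, where $e$ ranges over the remaining vertices or edges.
The current step has expected cost $1/Z$, of which $p(B)/Z$ is spent on elements of $B$.
The total spent on $B$ is at most $c(B)$, so summing over the steps proves both bounds.
\end{proof}

\begin{thebibliography}{GHMRC11}

\bibitem[BG95]{BG95}
H.~Br\"onnimann and M.~T. Goodrich.
Almost optimal set covers in finite VC-dimension.
\emph{Discrete \& Computational Geometry}, 14, 1995.

\bibitem[BP94]{BP94}
A.~Berman and R.~J. Plemmons.
\emph{Nonnegative Matrices in the Mathematical Sciences}.
SIAM, 1994.

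\bibitem[CFLP00]{CFLP00}
R.~D. Carr, L.~K. Fleischer, V.~J. Leung, and C.~A. Phillips.
Strengthening integrality gaps for capacitated network design and covering problems.
In \emph{SODA}, 2000.

\bibitem[CHBP18]{CHBP18}
A.~Clark, Q.~Hou, L.~Bushnell, and R.~Poovendran.
Maximizing the smallest eigenvalue of a symmetric matrix: a submodular optimization approach.
\emph{Automatica}, 95, 2018.

\bibitem[Cla95]{Cla95}
K.~L. Clarkson.
Las Vegas algorithms for linear and integer programming when the dimension is small.
\emph{Journal of the ACM}, 42(2), 1995.

\bibitem[DS05]{DS05}
I.~Dinur and S.~Safra.
On the hardness of approximating minimum vertex cover.
\emph{Annals of Mathematics}, 162(1), 2005.

\bibitem[GHMRC11]{GHMRC11}
V.~Guruswami, J.~H{\aa}stad, R.~Manokaran, P.~Raghavendra, and M.~Charikar.
Beating the random ordering is hard: every ordering CSP is approximation resistant.
\emph{SIAM Journal on Computing}, 40(3), 2011.

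\bibitem[GMT05]{GMT05}
A.~Ganesh, L.~Massouli\'e, and D.~Towsley.
The effect of network topology on the spread of epidemics.
In \emph{INFOCOM}, 2005.

\bibitem[IS24]{IS24}
M.~Ivkov and T.~Schramm.
Fast, robust approximate message passing.
arXiv:2411.02764, 2024.

\bibitem[IS26]{IS26}
M.~Ivkov and T.~Schramm.
Easy, robust approximate message passing for planted spike models.
arXiv:2606.00500, 2026.

\bibitem[KMST10]{KMST10}
A.~Kolla, Y.~Makarychev, A.~Saberi, and S.-H. Teng.
Subgraph sparsification and nearly optimal ultrasparsifiers.
In \emph{STOC}, 2010.

\bibitem[Li24]{Li24}
Z.~Li.
Robust random graph matching in dense graphs via an approximate message passing type algorithm.
arXiv:2412.16457, 2024.

\bibitem[MRW24]{MRW24}
S.~Mohanty, P.~Raghavendra, and D.~X. Wu.
Robust recovery for stochastic block models, simplified and generalized.
In \emph{STOC}, 2024.

\bibitem[Pit85]{Pit85}
L.~Pitt.
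A simple probabilistic approximation algorithm for vertex cover.
Technical report, Yale University, 1985.

\bibitem[PS16]{PS16}
M.~Pirani and S.~Sundaram.
On the smallest eigenvalue of grounded Laplacian matrices.
\emph{IEEE Transactions on Automatic Control}, 61(2), 2016.

\bibitem[PZE+14]{PZE14}
V.~M. Preciado, M.~Zargham, C.~Enyioha, A.~Jadbabaie, and G.~J. Pappas.
Optimal resource allocation for network protection against spreading processes.
\emph{IEEE Transactions on Control of Network Systems}, 1(1), 2014.

\bibitem[SAPV15]{SAPV15}
S.~Saha, A.~Adiga, B.~A. Prakash, and A.~K.~S. Vullikanti.
Approximation algorithms for reducing the spectral radius to control epidemic spread.
In \emph{SIAM International Conference on Data Mining}, 2015.

\bibitem[Sim82]{Sim82}
B.~Simon.
Schr\"odinger semigroups.
\emph{Bulletin of the American Mathematical Society}, 7(3), 1982.

\bibitem[SS11]{SS11}
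D.~A. Spielman and N.~Srivastava.
Graph sparsification by effective resistances.
\emph{SIAM Journal on Computing}, 40(6), 2011.

\bibitem[TPE+12]{TPE12}
H.~Tong, B.~A. Prakash, T.~Eliassi-Rad, M.~Faloutsos, and C.~Faloutsos.
Gelling, and melting, large graphs by edge manipulation.
In \emph{CIKM}, 2012.

\bibitem[TPT+10]{TPT10}
H.~Tong, B.~A. Prakash, C.~Tsourakakis, T.~Eliassi-Rad, C.~Faloutsos, and D.~H. Chau.
On the vulnerability of large graphs.
In \emph{ICDM}, 2010.

\bibitem[VSK+11]{VM11}
P.~Van~Mieghem, D.~Stevanovi\'c, F.~Kuipers, C.~Li, R.~van~de~Bovenkamp, D.~Liu, and H.~Wang.
Decreasing the spectral radius of a graph by link removals.
\emph{Physical Review E}, 84, 016101, 2011.

\end{thebibliography}

\appendix

\section{Exact thresholds and exact arithmetic}\label{app}

We use one standard bound on the eigenvalues of rational matrices.
Let $M$ be symmetric of order at most $n$, with $qM$ integral and $\|M\|\le R$, where $R\ge1$.
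The product of the nonzero eigenvalues of $qM$ is, up to sign, a nonzero coefficient of its characteristic polynomial, and so it is a nonzero integer.
Each factor has absolute value at most $qR$.
Consequently,
\begin{equation}\label{eq:sep}
\text{every nonzero eigenvalue of $M$ has absolute value at least $(qR)^{-n}$.}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
By \eqref{eq:sep}, the matrix $Q+E(F)$ has no eigenvalue in $[-\delta,0)$.
\end{proof}

\subsection*{Deleting rows and columns}

The next proposition, with $M=TI-A$, completes Example~\ref{eg:both} and the proof of Theorem~\ref{thm:intro}.
We regard the empty matrix as positive semidefinite.

\begin{proposition}\label{prop:vertex}
Given a rational $n\times n$ Z-matrix $M$ and costs on $[n]$, one can construct in polynomial time an instance of the repair problem with one link for each $i\in[n]$, of the same cost, such that the following holds.
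A set $S$ is a repair if and only if $M$ becomes positive semidefinite when the rows and columns in $S$ are removed.
\end{proposition}

\begin{proof}
Choose an integer $q\ge1$ with $qM$ integral, and an integer $R\ge\max(1,\|M\|)$.
Put $\eta=\frac12(qR)^{-n}$ and $H=R+R^2/\eta$.
Take $Q=M+\eta I$, and let link $i$ have matrix $H\one_i\one_i^\top$.

If $S$ is a repair, then the submatrix of $M$ off $S$ has least eigenvalue at least $-\eta$.
By \eqref{eq:sep} it is positive semidefinite.
Conversely, suppose this submatrix is positive semidefinite.
For $a$ supported off $S$ and $b$ supported on $S$,
\[
(a+b)^\top\big(Q+E(S)\big)(a+b)\ge\eta\|a\|^2-2R\|a\|\|b\|+(H-R)\|b\|^2\ge0 .
\]
The case $S=[n]$ shows that the instance is valid.
\end{proof}

\subsection*{Rational witnesses}

\begin{proposition}\label{prop:rational}
Given a stable state with $\frac94\le\beta<3$, $s\le3R$ and $\|G\|\le3/\delta$, one can compute a rational witness in polynomial time.
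\end{proposition}

\begin{proof}
Let $\eta=\delta/(48nR)$.
The matrix $\gamma L-N$ is positive definite exactly when $\gamma>\beta$.
So bisection finds a rational $\gamma$ with $\beta<\gamma\le\min(3,\beta+\eta)$.
Then $M=\gamma L-N$ is a positive definite Z-matrix, and we take $v=M^{-1}\one\ge0$.
Since $\gamma Lv=\one+Nv\ge0$, we have $Nv\le\gamma Lv\le3Lv$.

Let $\mu=\lambda_{\min}(M)$.
Testing $M$ on a top eigenvector of $GN$ shows that $\mu\le\eta\|L\|\le4\eta R$.
By Fact~\ref{fact}(a), $\mu$ has a nonnegative unit eigenvector $p$, so $\|v\|\ge p^\top v=p^\top\one/\mu\ge1/\mu$.
Using $\|v\|^2\le\frac3\delta\,v^\top Lv$, we get
\[
v^\top Mv=\one^\top v\le\sqrt n\,\|v\|\le\sqrt n\,\mu\|v\|^2\le\frac{12\sqrt n\,\eta R}{\delta}\,v^\top Lv\le\tfrac14\,v^\top Lv .
\]
Hence $v^\top Nv\ge(\gamma-\frac14)\,v^\top Lv\ge2\,v^\top Lv$.
\end{proof}

\end{document}
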